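# Arbitrage-free data pricing: a faster approximation scheme and tight hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers information to a buyer with one of $n$ types and $m$ actions. The buyer may combine purchases and repeat them. Wu, Jin, Fu, Liu and Ren gave an additive $\varepsilon$-approximation of the optimal revenue in time $(1/\varepsilon)^{O(nm)}$, and showed that the general problem has no PTAS. We improve both theorems. Our scheme runs in time $(m^n/\varepsilon)^{O(1)}$ and needs only samples from the prior. For finite state spaces we remove the error altogether. Under ETH, the exponent of $m$ is optimal up to a constant factor. Like the earlier scheme, ours may extend a discrete state space by a payoff-irrelevant seed. We show that this cannot be avoided: without a seed, for every fixed $n\ge2$, it is NP-hard to improve on the factor $n$ achieved by one posted price. We also prove $n^{1-\gamma}$-hardness for every $\gamma>0$ with only two actions, with or without a seed.

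## 1. Introduction

### The problem

We use the model of Wu et al. [1]. A state $\omega\in\Omega$ is drawn from a common prior $\mu$. The buyer has type $i\in[n]$ with probability $\lambda_i$. He chooses an action $a\in A$, where $|A|=m\ge2$, and receives $u_i(\omega,a)\in[0,1]$.

A *product* is an experiment, that is, a Markov kernel from states to signals. A *menu* assigns each type $i$ a product $E_i$ and a price $t_i\ge0$. The buyer may buy any finite multiset $B$ of products for the sum $t(B)$ of their prices. The signals from different purchases are independent given the state.

Let $W_i(B)$ be type $i$'s optimal expected payoff after observing $B$. The menu is *arbitrage-free* (AF) if
$$W_i(E_i)-t_i\ \ge\ W_i(B)-t(B)$$
for all $i$ and all $B$, including the empty bundle. Let $\mathrm{OPT}$ be the supremum of the revenue $\lambda\cdot t$ over AF menus.

An *extension* adds to the state a random coordinate, the *seed*. The seed may be correlated with $\omega$. It is hidden from the buyer and does not affect payoffs, but products may depend on it. Let $\mathrm{OPT}^+\ge\mathrm{OPT}$ be the supremum of revenue over AF menus on all extensions.

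### Previous results

To our knowledge, the best known results are the following, all from [1].

* **Algorithm** (Theorem 3.3). An AF menu with revenue at least $\mathrm{OPT}-\varepsilon$ can be computed in time $(1/\varepsilon)^{O(nm)}$, given integrals of the payoffs over cells of $\Omega$. When $\Omega$ is discrete, this menu is defined on an extension (Lemma 3.4(ii)). When $\Omega$ is continuous, the cells are split into pieces of prescribed mass.
* **Hardness** (Theorem 3.2(i)). Explicit finite instances have no PTAS unless P = NP. The number of types in this reduction is unbounded. Part (ii) of that theorem concerns succinctly described state spaces.
* **Posted pricing** (Proposition 3.9). Selling complete information at one price approximates $\mathrm{OPT}$ within a factor $\min\{n,\,1+\ln(v_{\max}/v_{\min})\}$. Here $v_{\max}$ and $v_{\min}$ are the extreme positive values of complete information.

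When the buyer can buy only one product, Cai and Velegkas [2] gave a polynomial-size linear program and Li et al. [3] gave a sampling algorithm. Their menus need not be AF.

### New results

An *explicit* instance lists a finite state space and all data as rationals. We write $L$ for its length. *Sample access* means that we can draw states from $\mu$ and evaluate payoffs deterministically to any requested precision, at one step per call. A *query* is a deterministic product. Put
$$d=nm^{n+1},\qquad \kappa=\frac{\varepsilon^4}{2\cdot10^6\,d^2}.$$

**Theorem 1 (algorithms).**

(a) For an explicit instance, an AF menu on an extension with revenue exactly $\mathrm{OPT}^+$ can be computed in deterministic time $\mathrm{poly}(m^n,L)$.

(b) Given sample access to an arbitrary prior, a randomized algorithm runs in time $\mathrm{poly}(m^n,1/\varepsilon,\log(1/\delta))$ and outputs a menu of queries. With probability at least $1-\delta$, the menu is exactly AF and has revenue at least $\mathrm{OPT}^+-\varepsilon$. The queries depend on the state and on a uniform seed of $\lceil\log_2(1/\kappa)\rceil$ bits. They can be evaluated within the same time bound.

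(c) No seed is needed in (b) if we can evaluate a map $\chi:\Omega\to\{0,1\}^b$ such that $\Pr[\chi(\omega)=\chi(\omega')]\le\kappa$ for independent $\omega,\omega'\sim\mu$. The time is then also polynomial in $b$.

All these polynomials have absolute constant degree; we suppress polynomial dependence on the encoding length of $\lambda$. Part (c) applies, for example, to any density on $[0,1]^D$ bounded by $H$: take the first $\lceil\log_2(H/\kappa)\rceil$ bits of one coordinate.

Thus the exponent of $1/\varepsilon$ drops from $O(nm)$ to $O(1)$. For fixed $n$, the dependence on $m$ drops from exponential to polynomial. The remaining exponent is necessary.

**Theorem 2 (optimal exponent).** Assume the Exponential Time Hypothesis (ETH). For no computable $\Phi$ can $\mathrm{OPT}^+$ or $\mathrm{OPT}$ be estimated within additive $\varepsilon$ on explicit instances in time $\Phi(n,1/\varepsilon)\,L^{o(n)}$. Under randomized ETH, the same holds for randomized algorithms.

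The next theorem determines the approximation threshold of $\mathrm{OPT}$ for every fixed number of types. It also shows that the seed in Theorem 1 cannot be dropped for general priors.

**Theorem 3 (posted pricing has the best possible ratio).** For every fixed $n\ge2$ and $\gamma\in(0,1)$, it is NP-hard to approximate $\mathrm{OPT}$ within a factor $n-\gamma$ on explicit instances with $n$ types. There is also an absolute constant $\varepsilon_0>0$ such that additive $\varepsilon_0$-approximation is NP-hard with two types.

**Theorem 4 (two actions).** For every fixed $\gamma\in(0,1)$, it is NP-hard to approximate either $\mathrm{OPT}$ or $\mathrm{OPT}^+$ within a factor $n^{1-\gamma}$ on explicit instances with $m=2$. The same holds for the factor $(1+\ln(v_{\max}/v_{\min}))^{1-\gamma}$.

## 2. An exact linear program

We use two forms of the revelation principle, from [1, Propositions 2.2 and 2.3].

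**(R1)** In an AF menu we may assume that product $i$ recommends an action and that type $i$ obeys. Indeed, replacing each signal by its owner's optimal action preserves the owner's payoff and makes no bundle more valuable.

**(R2)** Suppose finitely many queries have nonnegative prices $p$, and the set $S_i$ maximizes $W_i(S)-p(S)$. Then selling $S_i$ to type $i$ as one query at price $p(S_i)$ is AF. Indeed, a bundle of the new products reveals the answers to a union of the $S_i$, and costs at least the price of that union.

Our starting point is that a seed can fix all recommendations in advance, which makes repeated purchases useless. A *rule* is a kernel $x(s\mid\omega)$ from states to profiles $s\in A^n$. Its *table* $z(x)\in\mathbb R^d$ has entries
$$z_{s,i,a}=\mathbb E_\omega\big[x(s\mid\omega)\,u_i(\omega,a)\big].$$
For $S\subseteq[n]$ define
$$O_i(z)=\sum_s z_{s,i,s_i},\qquad W_i(S;z)=\sum_{y\in A^S}\ \max_{a\in A}\sum_{s:\,s_S=y}z_{s,i,a}.$$
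These are the payoff from obeying $s_i$ and the optimal payoff from observing $s_S$.

Call $(z,t)$ *$\alpha$-feasible* if $t\in[0,1]^n$ and
$$O_i(z)-t_i\ \ge\ W_i(S;z)-t(S)-\alpha\qquad\text{for all }i\in[n],\ S\subseteq[n].\tag{1}$$

**Lemma 5.** $\mathrm{OPT}^+$ is the supremum of $\lambda\cdot t$ over rules $x$ and prices $t$ such that $(z(x),t)$ is $0$-feasible.

*Proof.* Take an AF menu on an extension and apply (R1). Its prices are at most 1, because the buyer may buy nothing. Draw one recommendation from each product, and let $x(\cdot\mid\omega)$ be the conditional law of the resulting profile given the original state. Then $O_i(z(x))$ is the payoff from product $i$, and $W_i(S;z(x))$ is the payoff from one copy of each product in $S$. So (1) holds with $\alpha=0$.

Conversely, given a $0$-feasible pair, extend the state to $(\omega,s)$ with $s\sim x(\cdot\mid\omega)$. Let product $i$ reveal $s_i$. It gives type $i$ payoff at least $O_i(z(x))$. A multiset with support $S$ gives payoff $W_i(S;z(x))$ and costs at least $t(S)$. By (1), the menu is AF. ∎

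**Proof of Theorem 1(a).** The table is linear in the $|\Omega|m^n$ variables $x(s\mid\omega)$. Replace each maximum in (1) by a variable constrained to be at least each of its $m$ arguments. There are $n\sum_S m^{|S|}=n(m+1)^n$ such maxima. This gives a linear program of size $\mathrm{poly}(m^n,L)$. It is feasible: recommend the statewise best actions at price zero. Solve it and apply Lemma 5. ∎

We also need the following stability property.

**Lemma 6.** The $\alpha$-feasible pairs form a convex set. If $(z,t)$ is $\alpha$-feasible and $t'\in[0,1]^n$, then $(z',t')$ is $(\alpha+2\|z-z'\|_1+\|t-t'\|_1)$-feasible.

*Proof.* The function $O_i$ is a sum of distinct entries, and $W_i(S;\cdot)$ is a maximum of such sums. So the first is linear, the second is convex, and both are 1-Lipschitz in $\ell_1$. The coefficients of $t_i-t(S)$ lie in $\{-1,0,1\}$. ∎

## 3. The sampling scheme

We prove Theorem 1(c). Part (b) follows by appending an independent uniform seed and letting $\chi$ read it.

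Set $\eta=\varepsilon/4$ and $\alpha=\eta^2/6$, where $\varepsilon\le 1$. The choice of $\kappa$ gives $d\sqrt{2\kappa}\le\alpha/10$.

### Step 1: a nearly feasible randomized rule

This step uses the sample-insertion method of Dughmi and Xu [4], which [3] applied to single purchases.

Let $K$ be the least power of 4 with $\sqrt K\ge2d/(\alpha\eta)$. In this step, evaluate payoffs as numbers in $[0,1]$ with error at most $1/(2\sqrt K)$.

Given $\boldsymbol\omega=(\omega_1,\dots,\omega_K)$, treat its $K$ positions as equally likely states. Solve the linear program of Section 2 with slack $\alpha$ in (1), using a fixed deterministic solver. Call the resulting rule, table and prices $x^{\boldsymbol\omega}$, $z^{\boldsymbol\omega}$ and $t^{\boldsymbol\omega}$. For $\boldsymbol\omega\sim\mu^K$ put
$$\bar z=\mathbb E z^{\boldsymbol\omega},\qquad \bar t=\mathbb E t^{\boldsymbol\omega}.$$
By convexity, $(\bar z,\bar t)$ is $\alpha$-feasible. We claim that
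$$\lambda\cdot\bar t\ge\mathrm{OPT}^+-\eta.\tag{2}$$

Take any $0$-feasible $(z(x^*),t^*)$ and restrict $x^*$ to the sample. Each entry of its empirical table has standard deviation at most $1/(2\sqrt K)$ and rounding error at most $1/(2\sqrt K)$. The expected $\ell_1$ error is therefore at most $d/\sqrt K\le\alpha\eta/2$. By Markov's inequality, the error is at most $\alpha/2$ with probability at least $1-\eta$. In that event Lemma 6 gives $\lambda\cdot t^{\boldsymbol\omega}\ge\lambda\cdot t^*$. Hence $\lambda\cdot\bar t\ge(1-\eta)\lambda\cdot t^*$, and Lemma 5 gives (2).

Now let $r=(\boldsymbol\omega,J,U)$ have independent components, with $\boldsymbol\omega\sim\mu^K$, $J$ uniform in $[K]$, and $U$ uniform in $[2\sqrt K]$. Define $F(\omega,r)\in A^n$ as follows.

1. Replace the $J$-th entry of $\boldsymbol\omega$ by $\omega$, obtaining $\boldsymbol\omega'$.
2. Use $U$ to draw a profile from $x^{\boldsymbol\omega'}(\cdot\mid J)$ by inverting the cumulative distribution. Each probability is reproduced within $1/(2\sqrt K)$.

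Let $z^F$ be the table of the rule obtained by taking $r$ at random. When $\omega\sim\mu$, the tuple $\boldsymbol\omega'$ has law $\mu^K$ and is independent of $J$. So each entry of $z^F$ equals the corresponding entry of $\bar z$ up to the two rounding errors. Hence $\|z^F-\bar z\|_1\le d/\sqrt K\le\alpha/2$, and $(z^F,\bar t)$ is $2\alpha$-feasible.

### Step 2: a deterministic rule

Let $T$ be the least power of 2 with $T\ge1/\kappa$. Draw independent copies $r_1,\dots,r_T$ of $r$. Draw $h:\{0,1\}^b\to[T]$ from a pairwise independent family, such as the affine maps over $\mathbb F_2$. Fix these choices, which may be made public, and define
$$f(\omega)=F\big(\omega,r_{h(\chi(\omega))}\big).$$

Condition on $h$, and put $\mu_k=\Pr[h(\chi(\omega))=k]$. Each entry of $z(f)$ is a sum of $T$ independent variables, the $k$-th lying in $[0,\mu_k]$. Its mean is the corresponding entry of $z^F$, and its variance is at most $\sum_k\mu_k^2$. Moreover,
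$$\mathbb E_h\sum_k\mu_k^2=\Pr[h(\chi(\omega))=h(\chi(\omega'))]\le\kappa+1/T\le2\kappa.$$
Therefore $\mathbb E\|z(f)-z^F\|_1\le d\sqrt{2\kappa}\le\alpha/10$.

Let $t$ be the average of $\lceil100n^2/\alpha^2\rceil$ independent copies of $t^{\boldsymbol\omega}$. Then $\mathbb E\|t-\bar t\|_1\le\alpha/10$. With probability at least $4/5$, both errors are at most $\alpha$. In that event, Lemma 6 and (2) give
$$(z(f),t)\text{ is }5\alpha\text{-feasible},\qquad \lambda\cdot t\ge\mathrm{OPT}^+-\eta-\alpha.\tag{3}$$

### Step 3: exact arbitrage-freeness

Consider the $n$ coordinate queries $f_1,\dots,f_n$, and write $W_i(S)=W_i(S;z(f))$ and $O_i=O_i(z(f))$. We use the standard price discount, as in [1, Lemma 3.8]. To apply (R2) we must also identify exact best responses from samples. We do so by perturbing the prices away from all near-ties.

Put $\xi=\alpha/(10n8^n)$. Using fresh samples, estimate every entry of $z(f)$ within $\xi/d$. By Hoeffding's inequality, $O(d^2\xi^{-2}\log(d/\delta'))$ samples suffice with probability at least $1-\delta'$. The resulting estimates satisfy
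$$|\widehat W_i(S)-W_i(S)|\le\xi\qquad\text{for all }i,S.\tag{4}$$

For $\tau\in\{1,\dots,n4^n\}$, consider the prices
$$p_j=(1-\eta)t_j+5\xi\tau2^j.$$
The added terms total at most $10\xi n8^n=\alpha$.

Fix $i$ and two sets $S\ne S'$. The difference between $\widehat W_i(S)-p(S)$ and $\widehat W_i(S')-p(S')$ is affine in $\tau$, with slope at least $10\xi$ in absolute value. So it lies in $[-2\xi,2\xi]$ for at most one $\tau$. There are fewer than $n4^n$ triples $(i,S,S')$. By enumeration we can therefore find a $\tau$ for which no difference lies in this interval.

Let $S_i$ maximize $\widehat W_i(S)-p(S)$. Under (4), it also maximizes $W_i(S)-p(S)$. Output the menu given by (R2), which is then exactly AF.

Suppose that (3) also holds. Since $S_i$ is at least as good as $\{i\}$,
$$\begin{aligned}
W_i(S_i)-(1-\eta)t(S_i)&\ \ge\ W_i(S_i)-p(S_i)\ \ge\ O_i-p_i\\
&\ \ge\ O_i-t_i+\eta t_i-\alpha\\
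&\ \ge\ W_i(S_i)-t(S_i)+\eta t_i-6\alpha .
\end{aligned}$$
Thus $t(S_i)\ge t_i-6\alpha/\eta=t_i-\eta$, and so $p(S_i)\ge t_i-2\eta$. The revenue is at least $\mathrm{OPT}^+-3\eta-\alpha\ge\mathrm{OPT}^+-\varepsilon$.

Finally, make $R=\lceil\log_5(2/\delta)\rceil$ independent runs with $\delta'=\delta/(2R)$. Return the menu with the largest value of $\sum_i\lambda_ip(S_i)$. With probability at least $1-\delta$, (4) holds in every run and (3) holds in some run.

The numbers $d$, $K$, $T$, $1/\xi$ and $n4^n$ are all $(m^n/\varepsilon)^{O(1)}$. Each evaluation of $f$ solves one linear program of that size. This proves Theorem 1. ∎

## 4. The exponent is optimal

### Conventions for all three reductions

We use signed payoffs $g_i\in[-M,M]$ and positive type weights $w_i$. Every type has an action *pass* with payoff 0. Action sets are padded to a common size with copies of pass.

The normalized instance has $u_i=\frac12+g_i/(2M)$ and $\lambda_i=w_i/\sum_jw_j$. This normalization preserves the AF constraints and divides the weighted revenue $\sum_iw_it_i$ by $2M\sum_iw_i$. In Sections 5 and 6 the prior is uniform and we sum over states instead of averaging. There the divisor has a further factor $|\Omega|$.

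### Proof of Theorem 2

In Multicolored Independent Set, a graph on $N$ vertices is partitioned into nonempty parts $V_1,\dots,V_k$. The question is whether some independent set meets every part. Under ETH this has no $\Phi(k)N^{o(k)}$ algorithm for any computable $\Phi$ [5; 6, §14.4]. The reduction is deterministic, so the randomized statement follows from randomized ETH.

**Construction.** Add a dummy vertex $\dagger$. Let $Q$ be a power of 2 with $2k\le Q<4k$. Take a pairwise independent family of maps from the vertices to $[Q]$, of size $\mathrm{poly}(N)$.

With probability $1/2$ the state is a special state $*$. Otherwise it is a uniform member $h$ of the family. Let $B_v$ be the event that the state is a map with $h(v)=1$. For a set $e$ of vertices define
$$\beta_e(\omega)=2\cdot\mathbf 1[\omega=*]-4Q\cdot\mathbf 1\Big[\omega\in\bigcup_{v\in e}B_v\Big].$$
There are $n=k+1$ types.

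* Type $j\in[k]$ has weight $2k$. It may bet on any $v\in V_j$, with payoff $\beta_{\{v\}}$.
* Type $0$ has weight 1. It may bet on any edge $e$, or on $e=\{\dagger\}$, with payoff $2k\beta_e$.

Even with complete information, their payoffs are only $1$ and $2k$ respectively.

If $|Y|\le k$ and $v\notin Y$, pairwise independence gives
$$\mu\Big(B_v\setminus\bigcup_{w\in Y}B_w\Big)\ge\frac12\Big(\frac1Q-\frac k{Q^2}\Big)\ge\frac1{4Q}.$$
Consequently, a buyer who learns only which of the events $B_w$, $w\in Y$, occur gains nothing from a bet on $e\not\subseteq Y$. On the information cell containing $*$, the integral of $\beta_e$ is at most $1-1=0$. On every other cell, $\beta_e\le0$.

**Completeness.** Let $v_1,\dots,v_k$ be independent, with $v_j\in V_j$. Product $j$ reveals whether $B_{v_j}$ occurs and costs 1. Product 0 reveals whether $B_\dagger$ occurs and costs $2k$.

Each type obtains its maximum payoff from its own product and pays exactly that amount. So no bundle containing its own product is better. A bundle without its own product corresponds to a set $Y$ of at most $k$ vertices that contains none of its bets, and gives payoff 0. The menu is AF, with weighted revenue $2k^2+2k$.

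**Soundness.** Suppose every transversal contains an edge. Take a $0$-feasible rule and prices, as in Lemma 5. For $j\in[k]$ we have $t_j\le O_j\le1$. Put $D=\sum_{j=1}^k(1-t_j)$.

Type 0 can buy products $1,\dots,k$. If all of them recommend vertices, it bets on an edge among those vertices. Otherwise it passes. Its payoff $g$ satisfies, for every state and profile,
$$2\cdot\mathbf 1[\omega=*]-\frac g{2k}\ \le\ \sum_{j=1}^k\Big(2\cdot\mathbf 1[\omega=*]-g_j(\omega,s_j)\Big).$$
To check this, note that every summand is nonnegative. At $*$, the left side is nonzero only if some $s_j$ is pass, and then it and the $j$-th summand both equal 2. At other states, it is nonzero only if $\omega\in B_{s_j}$ for some $j$, and then both equal $4Q$.

Taking expectations gives $\mathbb Eg\ge2k(1-D)$. The bundle costs at most $k$, so (1) gives $2k-t_0\ge2k(1-D)-k$. Thus $t_0\le2kD+k$. The weighted revenue is
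$$2k(k-D)+t_0\le2k^2+k.$$

**The gap.** Here $M=8kQ\le32k^2$, and the total weight is at most $3k^2$. The normalized gap is therefore at least $1/(192k^3)$. It applies to both optima, since completeness uses no seed and soundness bounds $\mathrm{OPT}^+$. An estimate with $\varepsilon=1/(400n^3)$ decides the instance. As $L=\mathrm{poly}(N)$ and $n=k+1$, the theorem follows. ∎

## 5. Without a seed, the factor $n$ is optimal

We prove Theorem 3. The reduction exploits repeated purchases. A buyer with high stakes can afford many copies of a cheap product, and so can tell apart any two states at which its signal distributions differ noticeably.

We use the following standard form of the PCP theorem.

**Fact 7.** For every $\eta\in(0,1)$ there is a $\Delta$ such that the following problem is NP-hard. The input is a graph of maximum degree at most $\Delta$, partitioned into $C$ cliques of size at least 3, called *clouds*. The task is to distinguish between two cases:

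* **Yes:** some independent set meets every cloud.
* **No:** every independent set has size at most $\eta C$.

To obtain this form, apply parallel repetition [7] to the clause–variable game for Feige's 3SAT-5 [8]. This gives a bounded-degree constraint system with perfect completeness and soundness $\eta$. Each constraint has $7^r$ satisfying assignments, for a constant $r$. As in [9], make these assignments a cloud, and join inconsistent assignments by edges.

### Construction

Fix $n$ and $\eta$, and define the constants
$$c=1+n\Delta^2,\qquad q=\lceil c/\eta^3\rceil,\qquad \rho=\lceil(q+1)/\eta\rceil .$$
There is one state for each cloud $v$. There is also one *token* state $(e,k)$ for each edge $e$ and each level $k\in[n]$. The prior is uniform. Clouds have at most $\Delta+1$ vertices, so $|\Omega|\le cC$.

For a vertex $a$, let $v(a)$ be its cloud and put
$$D_a=\{v(a)\}\cup\{(e,k):e\ni a,\ k\in[n]\}.$$
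Besides pass, there is an action $\langle a,e\rangle$ for each vertex $a$ and each edge $e\ni a$. Type $i$ has weight $\rho^{-i}$ and payoff
$$g_i(\omega,\langle a,e\rangle)=\begin{cases}\rho^i&\omega=v(a),\\-\rho^i&\omega=(e,i),\\-\rho^n&\omega\notin D_a,\\0&\text{otherwise.}\end{cases}$$
Its payoff under complete information, summed over states, is $C\rho^i$.

### Completeness

Let $\{a_v\}$ be an independent set with one vertex $a_v$ in each cloud $v$. The sets $D_{a_v}$ are disjoint. Product $j$ reports $v$ on
$$\{v\}\cup\{(e,k):e\ni a_v,\ k>j\},$$
and reports a null signal on all remaining states. It costs $C\rho^j$. Type $j$ obtains $C\rho^j$ from it by playing any $\langle a_v,e\rangle$ on report $v$, and passing otherwise.

Consider a deviation by type $i$. A bundle containing a product $j\ge i$ costs at least $C\rho^i$, so it is not profitable.

Now take a bundle of products $j<i$, possibly empty. The information cell containing state $v$ also contains every token $(e,i)$ with $e\ni a_v$. An action $\langle a,e\rangle$ with $a\in v$ gains only at state $v$, where it gains $\rho^i$. That gain is cancelled within the same cell.

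* If $a=a_v$, the action loses $\rho^i$ at $(e,i)$.
* If $a\ne a_v$, let $e'$ join $a_v$ to a third vertex of the cloud. Then $(e',i)\notin D_a$, and the action loses $\rho^n$ there.

So the bundle gives payoff 0. The menu is AF and has weighted revenue $nC$.

### Soundness

Take any AF menu without a seed on a No instance, and apply (R1). Let $P_j(\cdot\mid\omega)$ be the signal distribution of product $j$. Say that a signal *names* $a$ if it recommends some $\langle a,e\rangle$. Define
$$b_j=\sum_{\text{clouds }v}P_j(\text{names a vertex of }v\mid v)\le C,\qquad 
\ell_j=\sum_\omega P_j(\text{names some }a\text{ with }\omega\notin D_a\mid\omega).$$
Type $j$'s payoff from its own product is at most $\rho^jb_j-\rho^n\ell_j$. Since it may buy nothing,
$$t_j+\rho^n\ell_j\le\rho^jb_j\le\rho^jC.\tag{5}$$
We will prove that
$$\rho^{-i}t_i\le b_i-b_{i-1}+7\eta C\qquad(2\le i\le n).\tag{6}$$

Fix $i$ and put $j=i-1$. Since $j<n$ and $\rho\ge\eta^{-2}$, (5) gives $\ell_j\le\eta^2C$.

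Call a vertex $a$ *exposed* if, for some edge $e_a\ni a$, the distributions $P_j(\cdot\mid v(a))$ and $P_j(\cdot\mid(e_a,i))$ have total variation distance at least $\eta$. Otherwise call it *hidden*.

**Hidden vertices contribute at most $5\eta C$ to $b_j$.** At state $v$, let $y_v$ be the probability that product $j$ names a vertex inside $v$. Let $r_v$ be the probability that it names a vertex outside $v$. Then $\sum_vr_v\le\ell_j$, so at most $\eta C$ clouds have $r_v>\eta$. Clouds with $y_v<3\eta$ contribute at most $3\eta C$ in total.

Choose one hidden vertex from each remaining cloud that has one. We claim that the chosen vertices are independent. Suppose chosen vertices in clouds $v\ne v'$ share an edge $e$. Both $P_j(\cdot\mid v)$ and $P_j(\cdot\mid v')$ are at distance less than $\eta$ from $P_j(\cdot\mid(e,i))$. Hence
$$r_{v'}\ge P_j(\text{names a vertex of }v\mid v')>y_v-2\eta\ge\eta,$$
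a contradiction. So at most $\eta C$ vertices were chosen. Each cloud contributes at most 1, which gives the bound $\eta C+3\eta C+\eta C$.

**Type $i$ can exploit exposed vertices.** It buys $q+1$ copies of product $j$. It passes unless the first signal names an exposed vertex $a$. In that case it uses the other $q$ signals to test state $v(a)$ against state $(e_a,i)$. It plays $\langle a,e_a\rangle$ if the test favors $v(a)$, and otherwise passes.

For the test, take a set of signals whose probabilities at the two states differ by at least $\eta$. Compare its empirical frequency with the midpoint of these probabilities. Given the state, the $q$ signals are independent of each other and of the first signal. By Chebyshev's inequality, the error probability at either state is at most $1/(q\eta^2)\le\eta/c$.

With error-free tests, this strategy would gain at least $\rho^i(b_j-5\eta C)$, and would lose only when $\omega\notin D_a$. Those losses total at most $\rho^n\ell_j$, whatever the tests say. Test errors cost at most $\rho^i\eta/c$ per state, and so at most $\rho^i\eta C$ in total. The net payoff of the deviation is therefore at least
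$$\rho^i(b_j-6\eta C)-\rho^n\ell_j-(q+1)t_j.$$
By (5), the last two terms have combined size at most $(q+1)\rho^jC\le\rho^i\eta C$. The AF constraint now gives $\rho^ib_i-t_i\ge\rho^i(b_j-7\eta C)$, which is (6).

Add the inequalities (6) to $\rho^{-1}t_1\le b_1$. The sum telescopes:
$$\sum_i\rho^{-i}t_i\le b_n+7n\eta C\le(1+7n\eta)C.$$

### The gap

The ratio between the two cases is at least $n/(1+7n\eta)$. This exceeds $n-\gamma$ for small enough $\eta$.

For the additive claim, take $n=2$ and $\eta=1/28$. The weighted gap is at least $C/2$. The normalizing divisor is $2\rho^2|\Omega|\sum_i\rho^{-i}\le2\rho^2cC$. So the normalized gap is at least the absolute constant $1/(4c\rho^2)$. ∎

## 6. Two actions

We prove Theorem 4. Let $T_1,\dots,T_n$ be nonempty subsets of a finite set $U$. Call $I\subseteq[n]$ *progressive* if
$$T_i\not\subseteq\bigcup_{j\in I,\ j<i}T_j\qquad\text{for every }i\in I.$$
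Let $\sigma$ be the largest size of a progressive set.

This is the semi-induced matching problem with a fixed order. Chalermsook, Laekhanukit and Nanongkai [10] used it, with geometrically separated values, to prove hardness of item pricing. The next lemma and its graph-product method are essentially theirs. We include a proof.

**Lemma 8.** For each fixed integer $k\ge3$, it is NP-hard to distinguish $\sigma\ge N^{k-1}$ from $\sigma\le(k+1)N$ on systems with $n=|U|=N^k$.

*Proof.* Write $\operatorname{ind}(G)$ for the independence number of a graph $G$ on a set $V$ of $N$ vertices. It is NP-hard to distinguish $\operatorname{ind}(G)\ge N^{1-1/k}$ from $\operatorname{ind}(G)\le N^{1/k}$ [11].

Take $U=V^k$, and index the sets by $V^k$ in any order. Put
$$T_x=\{x\}\cup\{y:\ x_ry_r\text{ is an edge for some }r\}.$$
If $I$ is independent in $G$, then $I^k$ is progressive. So $\sigma\ge\operatorname{ind}(G)^k$.

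Conversely, for each member $x$ of a progressive set, choose $y(x)\in T_x$ lying in no earlier member's set. The members with $y(x)=x$ have an independent projection in every coordinate, so there are at most $\operatorname{ind}(G)^k$ of them.

For every other member, choose $r$ such that $x_r$ is adjacent to $y(x)_r$. No earlier member $x'$ has $x'_r=x_r$, since that would put $y(x)$ in $T_{x'}$. The pairs $(r,x_r)$ are thus distinct, and there are at most $kN$ of them. Hence $\sigma\le\operatorname{ind}(G)^k+kN$. ∎

We now encode $\sigma$ in an instance where arbitrary noisy and correlated products add almost nothing to revenue. The states are $U\cup\{*\}$, with the uniform prior. The actions are pass and *bet*. Type $i$ has weight $\rho^{-i}$, where $\rho=n+1$. Its bet pays $\rho^i$ at $*$, pays $-\rho^n$ on $T_i$, and pays 0 elsewhere.

**Lemma 9.** In weighted units, $\sigma\le\mathrm{OPT}\le\mathrm{OPT}^+\le\sigma+1$.

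*Proof.* Let $I$ be progressive. For each $i\in I$, offer the query "is $\omega\in T_i$?" at price $\rho^i$. It gives type $i$ its maximum payoff $\rho^i$.

A bundle containing a query $j\ge i$ costs at least $\rho^i$. A bundle of earlier queries fails to distinguish $*$ from some element of $T_i$, so it gives type $i$ payoff 0. Thus each $i\in I$ has its own query as a best response. Assign best responses to the other types and apply (R2). The weighted revenue is at least $|I|$.

For the upper bound, take a $0$-feasible rule and prices. Let $X$ be the random set of types told to bet. Put
$$b_i=\Pr[i\in X\mid *],\qquad \ell_i=\sum_{\omega\in T_i}\Pr[i\in X\mid\omega].$$
Then $O_i=\rho^ib_i-\rho^n\ell_i$. The constraint for the empty bundle gives $t_i+\rho^n\ell_i\le\rho^i$.

Say that $i$ is *covered* if $T_i\subseteq\bigcup_{j\in X,\,j<i}T_j$. Type $i$ can buy all earlier products and bet exactly when it is covered. If it then loses at a state $\omega\in T_i$, some $j<i$ has both $j\in X$ and $\omega\in T_j$. Its total loss is therefore at most $\rho^n\sum_{j<i}\ell_j$. By (1),
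$$\begin{aligned}\rho^ib_i-t_i&\ \ge\ \rho^i\Pr[i\text{ covered}\mid *]-\sum_{j<i}(\rho^n\ell_j+t_j)\\&\ \ge\ \rho^i\Pr[i\text{ covered}\mid *]-\frac{\rho^i}{\rho-1}.\end{aligned}$$
It follows that
$$\rho^{-i}t_i\le\Pr[i\in X\text{ and }i\text{ is not covered}\mid *]+1/n.$$
The uncovered members of $X$ always form a progressive set. Summing over $i$ bounds the weighted revenue by $\sigma+1$. Lemma 5 completes the proof. ∎

All numbers in this instance have $O(n\log n)$ bits. Lemmas 8 and 9 give a hardness factor of
$$\frac{N^{k-1}}{(k+2)N}=\frac{n^{1-2/k}}{k+2}.$$
Choose $k>4/\gamma$. For large $n$ this factor exceeds $n^{1-\gamma/2}$. Also $v_{\max}/v_{\min}=\rho^{n-1}$, so $1+\ln(v_{\max}/v_{\min})=O(n\log n)$. Both claims of Theorem 4 follow. ∎

## 7. A remaining question

Suppose both $n$ and $m$ are fixed, the prior has large atoms, and extensions are forbidden. Neither [1] nor this paper decides whether an additive FPTAS exists in that case. Theorem 3 shows that fixing $n$ alone is not enough unless P = NP.
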